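\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Consecutive Irreducible Sequences]{Counting Consecutive Irreducible Polynomial Sequences over Finite Fields}
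\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of Mullen and Shparlinski asks how long a sequence of irreducible polynomials over $\Fq$ can be if each term arises from the previous one by adding a new leading coefficient. For odd $q$, we show that the number $I_N$ of such sequences of length $N$ is asymptotic to $q^{N+1}/N!$ as $q\to\infty$, uniformly for $N\le c(\log q)^2/\log\log q$. In particular such sequences exist, which improves the lower bound of Chou and Cohen by a factor of order $\log q$. For fixed $q$ we prove $I_N\le e^{o(N)}$, in place of the exponential bound of G\'omez-P\'erez, Ostafe and Sha. We also sharpen their estimates for the largest degree and the number of irreducible factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Van der Poorten \cite{Poorten} asked whether one can go on appending digits to an integer forever, obtaining a prime at every step. The polynomial version of this question is due to Mullen and Shparlinski \cite[Problem 31]{MuShp}.

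Let $q$ be a power of an odd prime $p$. A sequence $u_0,u_1,\ldots$ in $\Fq^*$ defines the \emph{consecutive polynomial sequence}
$$
f_n=u_nX^n+\cdots+u_1X+u_0,\qquad n\ge1,
$$
which is called \emph{irreducible} if all its terms are irreducible over $\Fq$. Let $I_N$ be the number of irreducible sequences $f_1,\ldots,f_N$, and let $L(q)$ be the supremum of those $N$ with $I_N>0$. The problem is to estimate $L(q)$. Chou and Cohen \cite[Theorem 1.2]{CC} proved that
\begin{equation}\label{eq:CC}
L(q)>\frac{\log q}{2\log\log q},\qquad q\ne3.
\end{equation}
G\'omez-P\'erez, Ostafe and Sha \cite{GOS} noted that this proof gives $I_N\sim q^{N+1}/N!$ for fixed $N$ and $q\to\infty$. They established the uniform bounds
\begin{align}
I_N&<3^{-N/7+1}q^{N+1},\label{eq:GOS1}\\
I_N&<2^{-N+1}q^{N+1}+N^2q^{N+1/2}+N^4q^N,\label{eq:GOS2}
\end{align}
and they predicted that $I_N\approx(q-1)^{N+1}/N!$ and $q\le L(q)<3q$.

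We know of no later improvement of \eqref{eq:CC}, \eqref{eq:GOS1} or \eqref{eq:GOS2}. An integer analogue of \eqref{eq:GOS1} is given in \cite{GS}. Recently, Kuperberg and Lal\'in \cite{KL} have studied the mean and the variance of the number of irreducible truncations of a polynomial.

Constants implied by $O$, $\ll$ and $\gg$ are absolute unless a subscript indicates otherwise, and so are $c,C,C_0,C_1,\ldots$

\subsection{Our results and methods}
Our main result, proved in Section~\ref{sec:large}, is that for some $c>0$ and all large $q$,
\begin{equation}\label{eq:main}
I_N=\frac{q^{N+1}}{N!}\left(1+O(q^{-1/3})\right)
\qquad\text{for}\quad N\le\frac{c(\log q)^2}{\log\log q}.
\end{equation}
The bound \eqref{eq:GOS2} improves on \eqref{eq:GOS1} only if $N\ll\log q$. Thus \eqref{eq:main} replaces it by an asymptotic formula, valid in a much longer range. It also improves \eqref{eq:CC} to
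$$
L(q)\gg\frac{(\log q)^2}{\log\log q}.
$$

We do not try to show that every sequence can be extended. Weil's theorem bounds the variance of the number of extensions over all polynomials of a given degree, but the polynomials of interest to us are far too sparse for this to apply. We therefore prove that almost the same variance bound holds inside \emph{every} short interval. We use the varieties of Hast and Matei \cite{HM}, and vanishing cycles in the manner of Katz \cite[Appendix]{Hooley} and Sawin \cite{Sawin}, who treated the first moment in short intervals. The second moment variety is singular in bounded codimension. The new point is that, outside a set of large codimension, its singularities do not change when the interval moves. The proof of this adapts Tougeron's argument for finite determinacy \cite{Tougeron}. To control the constants, we describe square-free polynomials by equations of low degree, an idea used by Gou, Wang and Xu \cite{GWX} following Sawin and Shusterman.

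In Section~\ref{sec:fixed} we fix $q$. The right-hand side of \eqref{eq:GOS1} then grows exponentially, whereas we prove
\begin{equation}\label{eq:subexp}
I_N\le\exp\left(O_q\left(\frac{N}{(\log^*N)^{1/3}}\right)\right)=e^{o(N)}.
\end{equation}
Here $\log^*N$ is the number of times the logarithm has to be applied to $N$ to reach a value at most $1$. The proof is an entropy decrement argument in the sense of Tao \cite{Tao}. Entropy is also used to produce a sieve obstruction in the recent work \cite{Moat} on the Gaussian moat problem.

Before this, in the short Section~\ref{sec:factors}, we consider arbitrary infinite consecutive sequences. We write
\begin{itemize}
\item $D(f)$ for the largest degree of an irreducible factor of $f$;
\item $\omega(f)$ for the number of its distinct monic irreducible factors.
\end{itemize}
We show that $D(f_n)\ge(3/2-o(1))\log n/\log q$ for almost all $n$, where \cite[Theorem 3.1]{GOS} gives the constant $1$. We also prove $\omega(f_{m+1}\cdots f_{m+H})\ge(H-1)/4$, which removes the logarithm from \cite[Theorem 4.2]{GOS}.

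We do not prove that $L(q)$ is finite, nor do we reach its predicted order of magnitude.

\section{Preliminaries}

Let $\cM_n$ be the set of monic polynomials of degree $n$ over $\Fq$, and let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions on monic polynomials. For $g\in\cM_{n-1}$ put
$$
\Psi(g)=\sum_{u\in\Fq}\Lambda(Xg+u).
$$
The first lemma is standard; compare \cite{KR}.

\begin{lemma}\label{lem:variance}
For $n\ge2$ we have $\sum_{g\in\cM_{n-1}}(\Psi(g)-q)^2\le n^2q^n$.
\end{lemma}

\begin{proof}
The multiplicative map $f\mapsto T^{\deg f}f(1/T)\bmod T^n$ takes monic polynomials to a group of order $q^{n-1}$. Its fibres in $\cM_n$ are the sets $\{Xg+u:u\in\Fq\}$. For a non-trivial character $\chi$ of this group, Weil's theorem gives $|\sum_{f\in\cM_n}\Lambda(f)\chi(f)|\le nq^{n/2}$. Since $\Psi$ has mean $q$, the claim follows from Parseval's identity.
\end{proof}

Let $\psi_\nu$ be the canonical additive character of $\F_{q^\nu}$, and put $\tau=-\sum_{x\in\Fq}\psi_1(x^2)$. We use Stickelberger's theorem in the following form.

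\begin{lemma}\label{lem:Gauss}
Let $a\in\F_{q^\nu}[X]$ be monic and square-free of degree $k\ge1$. For $h\in\F_{q^\nu}[X]$, let $\lambda(h)$ be the coefficient of $X^{k-1}$ in the remainder of $a'h^2$ modulo $a$. Then, with $\mu$ taken over $\F_{q^\nu}$,
$$
\sum_{\deg h<k}\psi_\nu(\lambda(h))=\mu(a)\tau^{k\nu}.
$$
\end{lemma}

\begin{proof}
By Lagrange interpolation, $\lambda(h)=\sum_{a(\gamma)=0}h(\gamma)^2$. This quadratic form has determinant $\mathrm{Disc}(a)$. Diagonalising it and using the Hasse--Davenport relation, we find that the sum equals $\chi(\mathrm{Disc}(a))(-\tau^\nu)^k$, where $\chi$ is the quadratic character of $\F_{q^\nu}$. Finally, $\chi(\mathrm{Disc}(a))=(-1)^k\mu(a)$ by Stickelberger's theorem \cite[Corollary 1]{Swan}.
\end{proof}

The next result is a special case of the bounds of Bombieri \cite{Bombieri} and Katz \cite[Theorem 12]{Katz}.

\begin{lemma}\label{lem:degree}
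Let $Y\subseteq\A^M$, $M\ge1$, be defined over $\Fq$ by $r$ equations of degree at most $3$, and let $\lambda$ be a linear form over $\Fq$. There are at most $C_0^{M+r}$ complex numbers $\omega_i$, and signs independent of $\nu$, such that
$$
\sum_{x\in Y(\F_{q^\nu})}\psi_\nu(\lambda(x))=\sum_i\pm\omega_i^\nu,\qquad\nu\ge1.
$$
\end{lemma}

Fix a prime $\ell\ne p$ and put $K=\overline{\F}_q$. For a family $\cX\to\A^1$ with fibres $\cX_s$ of dimension at most $e$, let $R\Phi$ be the complex of vanishing cycles of $\Ql$ on $\cX_{0,K}$; see \cite[Expos\'e XIII]{SGA7}. We need three of its properties.
\begin{itemize}
\item It commutes with smooth pull-back.
\item It vanishes for a product $Y\times\A^1\to\A^1$ with arbitrary $Y$; see \cite[Corollaire 2.16]{Finitude}.
\item The support of $R^i\Phi$ has dimension at most $e-i$; see \cite[Corollaire 4.6]{Illusie}.
\end{itemize}

\begin{lemma}\label{lem:cycles}
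Let $\cX\to\A^1$ be proper and defined over $\Fq$, with fibres of dimension at most $e$. Suppose that over $\A^1\setminus\{0\}$ it is $\Fq$-isomorphic to the constant family with fibre $\cX_1$, and that $R\Phi$ is supported in dimension at most $e'$. Then
$$
|\#\cX_1(\Fq)-\#\cX_0(\Fq)|\le Bq^{(e+e'+1)/2},
$$
where $B$ is the sum of all Betti numbers of $\cX_{0,K}$ and $\cX_{1,K}$.
\end{lemma}

\begin{proof}
If $H^a(\cX_{0,K},R^i\Phi)\ne0$, then $a$ is at most twice the dimension of the support, so $a\le(e-i)+e'$. Hence $R\Phi$ has no hypercohomology above degree $e+e'$. By the long exact sequence of vanishing cycles, the specialisation map from $H^i(\cX_{0,K},\Ql)$ to the cohomology of the geometric generic fibre is a Galois equivariant isomorphism for $i>e+e'+1$. By hypothesis, the target is $H^i(\cX_{1,K},\Ql)$ with its usual Frobenius action. These degrees therefore cancel in the trace formula. In the remaining degrees $i$, the eigenvalues have modulus at most $q^{i/2}$ by Deligne \cite{Deligne}.
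\end{proof}

Finally, we recall a consequence of Artin approximation \cite[Corollary 2.6]{Artin}.

\begin{lemma}\label{lem:Artin}
Let $Y_1,Y_2$ be schemes of finite type over $\A^m_K$, and let $y_1,y_2$ be closed points of them above the origin. If the completed local rings at these points are isomorphic over $\A^m_K$, then $(Y_1,y_1)$ and $(Y_2,y_2)$ have a common \'etale neighbourhood over $\A^m_K$.
\end{lemma}

\section{The Degrees and the Number of Irreducible Factors}
\label{sec:factors}

Here $\{f_n\}$ is any infinite consecutive polynomial sequence, and $r(f)$ is the number of distinct roots of $f$ in $K$. The following lemma is a form of the $ABC$ argument in \cite[Section 3]{GOS}.

\begin{lemma}\label{lem:ABC}
For $n,d\ge1$ we have
$$
\deg\gcd(f_n,f_{n+d})<d\qquad\text{and}\qquad r(f_n)+r(f_{n+d})\ge(n+1)/d.
$$
\end{lemma}

\begin{proof}
The greatest common divisor divides $(f_{n+d}-f_n)/X^{n+1}$, which has degree $d-1$. Next, write $f_{n+d}/f_n=\phi^{p^k}$ with $\phi\in\Fq(X)$ and $\phi'\ne0$. Comparing degrees gives $p^k\mid d$. As $\phi-1$ vanishes at $0$ to order $(n+1)/p^k$, the function $\phi'/\phi$ vanishes there to order at least $(n+1)/d-1$. It also vanishes at infinity, so it has at least $(n+1)/d$ poles. These poles are simple and are roots of $f_nf_{n+d}$.
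\end{proof}

\begin{theorem}
Let $1\le H\le\sqrt m/3$ and $y\ge1$. The number of $n$ with $m<n\le m+H$ and $D(f_n)\le y$ is at most $\max\{1,4q^{y/2}m^{-1/4}\}$. Consequently, for any function $\xi(n)\to\infty$ and almost all $n$,
$$
D(f_n)\ge\frac{3\log n}{2\log q}-\xi(n).
$$
\end{theorem}

\begin{proof}
Let $n_1<\cdots<n_R$ be these indices, and assume $R\ge2$. By Lemma~\ref{lem:ABC} and the Cauchy--Schwarz inequality,
$$
\sum_{i\le R}r(f_{n_i})\ge\frac12\sum_{i<R}\frac m{n_{i+1}-n_i}\ge\frac{m(R-1)^2}{2H}\ge\frac{mR^2}{8H}.
$$
Any two of the polynomials share fewer than $H$ roots, and fewer than $2q^y$ elements of $K$ have degree at most $y$. Hence
$$
2q^y>R^2\left(\frac m{8H}-\frac H2\right)\ge\frac5{24}R^2\sqrt m,
$$
which gives the first claim. Now fix $A>0$ and take $H=\lfloor\sqrt m/3\rfloor$ and $y=\frac32\log_q(2m)-A$. It follows that the set of $n$ with $D(f_n)\le\frac32\log_qn-A$ has upper density $O(q^{-A/2})$, and the second claim follows.
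\end{proof}

\begin{theorem}
For $m\ge0$ and $H\ge2$ we have
$$
\omega(f_{m+1}\cdots f_{m+H})\ge(H-1)/4.
$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:ABC} with $d=1$ gives $\sum_{n=m+1}^{m+H}r(f_n)\ge(H-1)(m+H)/4$. For an irreducible $P$, the indices $n$ with $P\mid f_n$ are at least $\deg P$, and they differ by more than $\deg P$. So $P$ contributes at most $m+H$ to this sum.
\end{proof}

\section{The Number of Irreducible Sequences over Large Fields}
\label{sec:large}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ with the following property. If $N\ge2$ and
$$
E=q^{-1/2}(2N)^{9+CN/\log q}\le1,
$$
then
$$
\left|\frac{N!\,I_N}{(q-1)^2q^{N-1}}-1\right|\le2E.
$$
\end{theorem}

\begin{corollary}
The formula \eqref{eq:main} holds for all large $q$, and $L(q)\gg(\log q)^2/\log\log q$.
\end{corollary}

\begin{proof}
Take $c=1/(20C)$. For large $q$ and $N$ in the range of \eqref{eq:main}, we have $2N\le(\log q)^2$, so $E\le q^{-2/5}(\log q)^{18}$.
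\end{proof}

\subsection{A local product structure}
Let $n=m+j$, where $m\ge1$ and $j\ge2$ is even. In this subsection we work over $K$. For $x\in\A^n$ put $F_x=\prod_{i=1}^n(X-x_i)$. We treat two cases together, indexed by $\kappa\in\{1,2\}$.
\begin{itemize}
\item For $\kappa=1$, let $Z=\A^n$, with points $z=x$.
\item For $\kappa=2$, let $Z\subseteq\A^{2n}$ be the scheme of $z=(x,y)$ for which $F_y-F_x$ is constant.
\end{itemize}
Let $\pi_r(z)$ be the coefficient of $X^{n-r}$ in $F_x$, and let $Z_b$ be the fibre over $b$ of the map
$$
\pi=(\pi_1,\ldots,\pi_m):Z\to\A^m.
$$
The lowest $j$ coefficients of $F_x$, together with $F_y-F_x$ when $\kappa=2$, define a finite map $Z_b\to\A^e$, where
$$
e=j+\kappa-1.
$$

Call a point $z\in Z_0(K)$ \emph{good} if $\sum_\gamma\mathrm{ord}_\gamma F_x'<j/2$, where $\gamma$ runs over the distinct coordinates of $z$. Otherwise, and in particular if $F_x'=0$, call it \emph{bad}.

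\begin{lemma}\label{lem:bad}
The closure $\Sigma$ of the set of bad points is a cone of dimension at most $e-j/4$.
\end{lemma}

\begin{proof}
Badness is invariant under scaling. Let $z$ be bad. Put $F=F_x$, and put $a=F_y-F_x$ if $\kappa=2$ and $a=0$ if $\kappa=1$. There are distinct $\gamma_1,\ldots,\gamma_s$ and positive integers $m_1,\ldots,m_s$ with sum $j/2$ such that
$$
F(\gamma_i)\in\{0,-a\}\qquad\text{and}\qquad(X-\gamma_i)^{m_i}\mid F'.
$$
There are finitely many choices for $s$, for the $m_i$, and for the alternative taken at each $\gamma_i$. Fix one of them, and also fix $a$ and the $\gamma_i$.

The conditions now prescribe the Taylor coefficient of $F$ at $\gamma_i$ of order $0$, and those of the orders $r\le m_i$ with $p\nmid r$. These are at least $s+j/4$ affine linear conditions on the lowest $j$ coefficients of $F$. They are independent by the Chinese remainder theorem, because $\sum(m_i+1)\le j$. Letting $a$ and the $s$ points $\gamma_i$ vary, we see that the image of the bad points in $\A^e$ has dimension at most $e-j/4$.
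\end{proof}

\begin{lemma}\label{lem:product}
If $z_0$ is good, then $(Z,z_0)$ and $(Z_0\times\A^m,(z_0,0))$ have a common \'etale neighbourhood over $\A^m$.
\end{lemma}

\begin{proof}
Let $A$ be an Artinian local $K$-algebra with maximal ideal $\mathfrak m$ and residue field $K$. Let $z\in Z(A)$ lift $z_0$, and let $b=(b_1,\ldots,b_m)$ have entries in $\mathfrak m$. We construct, functorially in $A$, another lift $z^*\in Z(A)$ of $z_0$ such that
\begin{equation}\label{eq:move}
\pi(z^*)=\pi(z)+b,\qquad\text{and}\qquad z^*=z\ \text{ if }b=0.
\end{equation}

Put $F=F_x$, with reduction $\overline F\in K[X]$. By Hensel's lemma there is a unique factorisation $F'=UV$ in which $U$ is monic with reduction $\prod_\gamma(X-\gamma)^{\mathrm{ord}_\gamma\overline F'}$. Here $\gamma$ runs over the distinct coordinates of $z_0$, and the reduction of $V$ vanishes at none of them. Let $R\in\mathfrak m[X]$ be the quotient of $\sum_rb_rX^{n-r}$ on division by $U^2$, and put
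$$
G=F+U^2R.
$$
The remainder in this division has degree less than $2\deg U<j$. So $G$ is monic of degree $n$, and its next $m$ coefficients are $\pi(z)+b$. Moreover $G'=UV_1$, where
$$
V_1=V+2U'R+UR'\equiv V\pmod{\mathfrak m}.
$$

It remains to split $G$. Let $\xi$ be the class of $X$ in $B=A[X]/(F)$. Taylor expansion gives, for a canonical polynomial $W\in B[t]$,
$$
G(\xi+U(\xi)t)=U(\xi)^2\left(R(\xi)+V_1(\xi)t+t^2W(t)\right).
$$
Now $V_1(\xi)$ is a unit, and $R(\xi)$ lies in the nilpotent ideal $\mathfrak mB$. So there is a unique $t\in\mathfrak mB$ for which the second factor vanishes. The element $\xi^*=\xi+U(\xi)t$ is then a root of $G$.

Since $\xi^*\equiv\xi\pmod{\mathfrak mB}$, the powers $1,\xi^*,\ldots,(\xi^*)^{n-1}$ form a basis of $B$ over $A$. Therefore $G$ is the characteristic polynomial of $\xi^*$. Let $x_i^*\in A$ be the image of $\xi^*$ under $\xi\mapsto x_i$. In the basis $\prod_{i\le r}(\xi-x_i)$, $0\le r<n$, multiplication by $\xi^*$ is triangular with diagonal entries $x_i^*$. Hence $G=F_{x^*}$.

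If $\kappa=2$ and $F_y=F+a$, we repeat this with $F+a$ and $G+a$ in place of $F$ and $G$. The polynomials $U$, $R$ and $V_1$ are unchanged, and we obtain $G+a=F_{y^*}$. Thus $z^*\in Z(A)$, and \eqref{eq:move} holds.

Let $\cO$ be the completed local ring of $Z$ at $z_0$, and now regard the $b_r$ as variables. The map $(z,b)\mapsto(z^*,b)$ defines a continuous $K[[b]]$-algebra endomorphism of $\cO[[b]]$ which is the identity modulo $(b)$. It is surjective, and hence an automorphism. By \eqref{eq:move} it sends $\pi_r-b_r$ to $\pi_r$. So it induces an isomorphism
$$
\cO=\cO[[b]]/(\pi-b)\longrightarrow(\cO/(\pi))[[b]]
$$
which takes $\pi_r$ to $b_r$. The result follows from Lemma~\ref{lem:Artin}.
\end{proof}

\subsection{The variance in a short interval}
For $b\in\Fq^m$, let $\cI(b)$ be the set of the $q^{j-1}$ polynomials in $\cM_{n-1}$ whose leading coefficients are $1,b_1,\ldots,b_m$. Put
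$$
S_\kappa(b)=\sum_{g\in\cI(b)}\Psi(g)^\kappa.
$$

\begin{proposition}\label{prop:compare}
For $\kappa\in\{1,2\}$ and every $b\in\Fq^m$,
$$
|S_\kappa(b)-S_\kappa(0)|\le C_1^n\,q^{7j/8+\kappa-1/2}.
$$
\end{proposition}

\begin{proof}
Let $\Delta_\nu$ be the difference $S_\kappa(b)-S_\kappa(0)$ formed over the field $\F_{q^\nu}$. Put
$$
\sigma=e-j/8+1/2=7j/8+\kappa-1/2.
$$
We first show that
\begin{equation}\label{eq:weights}
|\Delta_\nu|\le Bq^{\sigma\nu},\qquad\nu\ge1,
\end{equation}
for some $B$ independent of $\nu$.

Define $\cX\subseteq\mathbb P^{\kappa n}\times\A^1$, with coordinates $((z:t),s)$, by the homogeneous equations of $Z$ together with
$$
\pi_r(z)=b_r(st)^r,\qquad1\le r\le m.
$$
The substitution $t\mapsto st$ trivialises this family over $s\ne0$. The parts $t\ne0$ of $\cX_1$ and $\cX_0$ are $Z_b$ and $Z_0$. In both fibres, the part $t=0$ is the projectivisation of the cone $Z_0$. In particular, all fibres have dimension at most $e$.

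The affine cone over $\cX$ is the pull-back of $\pi:Z\to\A^m$ under the map $(t,s)\mapsto(b_r(st)^r)_r$, which sends the line $s=0$ to the origin. Let $z_0$ be good and $t_0\in K$. By Lemma~\ref{lem:product}, near $(z_0,t_0,0)$ this cone is \'etale locally isomorphic over $\A^2$ to $Z_0\times\A^2$. So it has no vanishing cycles there. Away from $(z,t)=0$ the cone is smooth over $\cX$. Thus $R\Phi$ is supported on the projectivisation of $\Sigma\times\A^1$, which has dimension at most $e-j/4$ by Lemma~\ref{lem:bad}.

We now choose the rational structure. For a monic $f$ of degree $n$ over $\F_{q^\nu}$, exactly $\Lambda(f)$ elements of $\F_{q^{\nu n}}$ have characteristic polynomial $f$. Take coordinates on $\F_{q^{\nu n}}$ with respect to a basis over $\F_{q^\nu}$. The coefficients of the characteristic polynomial are then forms over $\F_{q^\nu}$. Passing to the $n$ conjugates is a linear change of variables over $K$, and it turns this polynomial into $F_x$. Doing this for $x$, and also for $y$ if $\kappa=2$, we obtain a model of $\cX$ over $\F_{q^\nu}$ with
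$$
\#\cX_1(\F_{q^\nu})-\#\cX_0(\F_{q^\nu})=\Delta_\nu.
$$
Its geometric fibres do not depend on $\nu$, so Lemma~\ref{lem:cycles} gives \eqref{eq:weights}.

Next we write $\Delta_\nu$ as a short power sum. By the identity $\Lambda(f)=-\sum_{a\mid f}\mu(a)\deg a$ and Lemma~\ref{lem:Gauss}, over $\F_{q^\nu}$ we have
$$
\Lambda(f)=-\sum_{k=1}^nk\,\tau^{-k\nu}\sum\psi_\nu(\rho_{k-1}).
$$
Here $\rho_{k-1}$ is the coefficient of $X^{k-1}$ in $\rho$, and the inner sum is over the polynomial solutions of
$$
f=aa_1,\qquad va+wa'=1,\qquad a'h^2=a_2a+\rho,
$$
where $a$ and $a_1$ are monic of degrees $k$ and $n-k$, and
$$
\deg v<k-1,\qquad\deg w,\ \deg h,\ \deg\rho<k,\qquad\deg a_2<2k-2.
$$
Indeed, the second equation has one solution $(v,w)$ if $a$ is square-free, and none otherwise. The third determines $a_2$ and $\rho$.

Substitute this for each of the $\kappa$ factors $\Lambda$ in $S_\kappa$. The conditions on the polynomials $f=aa_1$ are quadratic in the coefficients of $a$ and $a_1$. So each resulting exponential sum involves $O(n)$ variables and $O(n)$ equations of degree at most $3$. Lemma~\ref{lem:degree} gives
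$$
\Delta_\nu=\sum_im_i\omega_i^\nu,\qquad\sum_i|m_i|\le C_1^n,
$$
with distinct non-zero complex numbers $\omega_i$ and non-zero integers $m_i$. By \eqref{eq:weights}, the rational function $\sum_\nu\Delta_\nu T^\nu$ has no pole in $|T|<q^{-\sigma}$. Hence $|\omega_i|\le q^\sigma$ for all $i$, and we take $\nu=1$.
\end{proof}

\begin{corollary}\label{cor:local}
There is an absolute constant $C>0$ such that, for every $b\in\Fq^m$,
$$
\sum_{g\in\cI(b)}(\Psi(g)-q)^2\le n^2q^j+\exp(Cn/4)\,q^{7j/8+3/2}.
$$
\end{corollary}

\begin{proof}
The sum equals $S_2(b)-2qS_1(b)+q^{j+1}$. By Proposition~\ref{prop:compare}, its values at any two points $b$ differ by at most $6C_1^nq^{7j/8+3/2}$. By Lemma~\ref{lem:variance}, its average over $b$ is at most $n^2q^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\cC_0=\{1\}$, and let $\cC_n$ consist of the irreducible polynomials $Xg+u$ with $g\in\cC_{n-1}$ and $u\in\Fq^*$. Write $J_n=\#\cC_n$. Then $J_1=q-1$, and passing to monic reciprocal polynomials shows that $I_N=(q-1)J_N$. We prove by induction that
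\begin{equation}\label{eq:step}
J_n=\frac qnJ_{n-1}(1+\eps_n),\qquad|\eps_n|\le E/N,\qquad2\le n\le N.
\end{equation}
This suffices, since $|\prod_n(1+\eps_n)-1|\le\exp(E)-1\le2E$.

Let $n\ge2$ and $g\in\cC_{n-1}$. As $g(0)\ne0$, the polynomial $(Xg)'$ is non-zero, and it has degree less than $n$. If $Xg+u=P^r$ with $r\ge2$, then $(Xg)'$ has the factor $P^{r-1}$, of degree at least $n/2$. Different $u$ give coprime factors, so there is at most one such $u$. Also, $Xg$ is reducible. Therefore
\begin{equation}\label{eq:powers}
\Big|nJ_n-\sum_{g\in\cC_{n-1}}\Psi(g)\Big|\le nJ_{n-1}.
\end{equation}

Take $C$ from Corollary~\ref{cor:local}. Let $j$ be the least even integer with $j\ge12+2CN/\log q$, and put $m=\max\{n-j,0\}$. The leading $m+1$ coefficients of any $g\in\cC_{n-1}$ form an element of $\cC_m$. If $m\ge1$, then $\cC_{n-1}$ is thus covered by $J_m$ intervals $\cI(b)$, and the second term in Corollary~\ref{cor:local} is at most $q^j$. If $m=0$, we use Lemma~\ref{lem:variance} instead. In both cases,
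$$
\sum_{g\in\cC_{n-1}}(\Psi(g)-q)^2\le2n^2q^{n-m}J_m.
$$
By the induction hypothesis, $J_i\ge qJ_{i-1}/(2N)$ for $1\le i<n$. Since $n-m\le j$, the right-hand side is at most $q(2N)^{j+1}J_{n-1}$. The Cauchy--Schwarz inequality and \eqref{eq:powers} now give
$$
|\eps_n|\le q^{-1/2}(2N)^{(j+1)/2}+N/q\le N^{-1}q^{-1/2}(2N)^{(j+3)/2}.
$$
As $j\le14+2CN/\log q$, this proves \eqref{eq:step}. \qed

\section{The Number of Irreducible Sequences over a Fixed Field}
\label{sec:fixed}

\subsection{A subexponential bound}

\begin{theorem}\label{thm:fixed}
The bound \eqref{eq:subexp} holds for every odd $q$ and every $N\ge2$.
\end{theorem}

We identify a word $w=(w_0,\ldots,w_{M-1})$ over $\Fq^*$ with the polynomial $\sum_iw_iX^i$, and we write $w_{<n}$ for its initial segment of length $n$. For a generator $\alpha$ of $\F_{q^d}^*$, put
$$
\cZ_\alpha(w)=\F_{q^d}\setminus\{w_{<n}(\alpha):0\le n\le M\}.
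$$
Call $w$ \emph{admissible} if these sets are non-empty for all $d$ and $\alpha$. Constant words are admissible, and so is every block of consecutive letters of an admissible word. Let $\cA_M$ be the set of admissible words of length $M$, and write $\#\cA_M=q^{Mh(M)}$. Then $0\le h(M)\le1$, and cutting a word into blocks shows that
\begin{equation}\label{eq:sub}
h(rM)\le h(M)\qquad\text{and}\qquad h(M')\le h(M)+M/M'
\end{equation}
for all positive integers $r,M,M'$.

Let $u_0,\ldots,u_N$ define an irreducible sequence, and put $s=\lfloor\log_qN\rfloor+1$. We claim that $(u_{s+1},\ldots,u_N)$ is admissible. If $q^d>N$, it has too few initial segments to cover $\F_{q^d}$. If $q^d\le N$, then $f_n(\alpha)\ne0$ for $s\le n\le N$, so the value $-\alpha^{-s-1}f_s(\alpha)$ is omitted. Hence $I_N\le q^2N\,\#\cA_{N-s}$, and it is enough to prove
\begin{equation}\label{eq:h}
h(N)\ll_q(\log^*N)^{-1/3}.
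\end{equation}

\subsection{Omitted values}
Let $0<\theta\le1$ and $\delta=10^{-5}\theta^3$. Let $d\ge C_2\theta^{-3}$, where $C_2$ is sufficiently large, and put
$$
Q=q^d,\qquad k=\lceil2d/\theta\rceil,\qquad T=Q^{\theta/8},\qquad B_d=100\,\theta^{-1}Q\log Q.
$$
Below, $\alpha$ and $\beta$ run over the generators of $\F_Q^*$. Their number is
$$
t=t_d=\varphi(Q-1)\gg Q/\log\log Q.
$$
Note that $k$, $1/\theta$ and $Q/t$ are at most $(\log Q)^2$, while $\log T\ge(\log Q)^{2/3}$. So $T$ exceeds any fixed power of these quantities once $C_2$ is large. We write $\E$ for expectation and $\Ent$ for Shannon entropy to base $q$.

\begin{lemma}\label{lem:omitted}
Let $M\ge B_d$ and $h(k)\ge\theta$. If $w$ is a random element of $\cA_M$ with $\Ent(w)\ge(h(k)-4\delta)M$, then
$$
\E\sum_\alpha\log_q\#\cZ_\alpha(w)\le\theta dt/4.
$$
\end{lemma}

\begin{proof}
The sets $\cZ_\alpha(w_{<n})$ decrease with $n$. Let $r_{\alpha,n}$ be the size of $\cZ_\alpha(w_{<n})$, and let $\phi_{\alpha,n}$ be its indicator function divided by $r_{\alpha,n}+T$. For $v=(v_1,v_2)\in\cA_k^2$ put
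\begin{align*}
Y_n(v)&=\sum_\alpha\phi_{\alpha,n}\left(w_{<n}(\alpha)+\alpha^nv_1(\alpha)+\alpha^{n+k}v_2(\alpha)\right),\\
\overline Y_n&=\frac1Q\sum_\alpha\frac{r_{\alpha,n}}{r_{\alpha,n}+T}.
\end{align*}
Let $n$ be uniform on $\{0,\ldots,M-2k\}$ and $v$ uniform on $\cA_k^2$, with $n,v,w$ independent.

\emph{Step 1.} We show that, for every fixed $w$,
\begin{equation}\label{eq:second}
\E_{n,v}(Y_n(v)-\overline Y_n)^2\ll k^2(\log Q)^2/T.
\end{equation}
Write $\psi=\psi_d$ and $G_\alpha(\xi)=\max_n|\sum_y\phi_{\alpha,n}(y)\psi(\xi y)|$. We bound $G_\alpha$ by the Rademacher--Menshov argument. List $\F_Q$ as $y_1,\ldots,y_Q$ so that every $\cZ_\alpha(w_{<n})$ is an initial segment. An initial segment of indices is a disjoint union of $O(\log Q)$ dyadic intervals $J\subseteq\{1,\ldots,Q\}$. Hence
$$
G_\alpha(\xi)^2\ll\log Q\sum_J(\max J+T)^{-2}\Big|\sum_{i\in J}\psi(\xi y_i)\Big|^2.
$$
For each of the $O(\log Q)$ dyadic lengths, $\sum_J\#J/(\max J+T)^2\le1/T$. So Parseval's identity gives $\sum_\xi G_\alpha(\xi)^2\ll Q(\log Q)^2/T$. Since $\alpha$ and $\beta$ are generators and $n$ runs over more than $Q$ consecutive integers, the Cauchy--Schwarz inequality yields
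\begin{equation}\label{eq:phase}
\E_nG_\alpha(\xi\alpha^{-n})G_\beta(\eta\beta^{-n})\ll(\log Q)^2/T,\qquad\xi,\eta\ne0.
\end{equation}

Put $W_{\alpha,\beta}(\xi,\eta)=|\E\,\psi(\xi v_1(\alpha)+\eta v_1(\beta))|$. In the Fourier expansion of $Y_n(v)$, the zero frequencies contribute $\overline Y_n$. Squaring the rest and using \eqref{eq:phase}, we find that the left-hand side of \eqref{eq:second} is
$$
\ll\frac{(\log Q)^2}T\cdot\frac1{Q^2}\sum_{\alpha,\beta}\sum_{\xi,\eta}W_{\alpha,\beta}(\xi,\eta)W_{\alpha,\beta}(\xi\alpha^k,\eta\beta^k).
$$
By the Cauchy--Schwarz inequality and Parseval's identity, the second factor is at most
$$
\E\left(\#\{\alpha:v_1(\alpha)=v_2(\alpha)\}\right)^2\le k^2+Q^2/\#\cA_k\le k^2+1.
$$
This proves \eqref{eq:second}.

\emph{Step 2.} By Chebyshev's inequality, the event $Y_n(v)<\overline Y_n-T^{-1/4}$ has probability at most $T^{-1/4}$. It depends only on $(n,w_{<n},v)$. Let $v^*\in\cA_k^2$ consist of the two blocks which actually follow $w_{<n}$ in $w$, and let $\rho$ be the probability of the same event with $v^*$ in place of $v$. Telescoping gives
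\begin{align*}
\Ent(v^*\mid n,w_{<n})&=\frac1{M-2k+1}\sum_{i=0}^{M-2k}\left(\Ent(w_{<i+2k})-\Ent(w_{<i})\right)\\
&\ge2k(\Ent(w)-2k)/M\ge2k(h(k)-5\delta).
\end{align*}
So the relative entropy of $(n,w_{<n},v^*)$ with respect to $(n,w_{<n},v)$ is at most $10\delta k\le30\delta d/\theta$. The data processing inequality gives
$$
\rho\,\theta d/32=\rho\log_qT^{1/4}\le30\delta d/\theta+1,
$$
and therefore $\rho\le\theta/100$.

\emph{Step 3.} We bound the average of $Y_n(v^*)$ over $n$, for fixed $w$. The term of $\alpha$ is $\phi_{\alpha,n}(w_{<n+2k}(\alpha))$. For each $n$, at most $4k^2$ generators are roots of one of the non-zero polynomials $w_{<n+2k}-w_{<i}$ with $n<i<n+2k$. Together they contribute at most $4k^2/T$.

For any other $\alpha$, a non-zero term means that $w_{<n+2k}(\alpha)$ is a value not taken before. Then $r_{\alpha,n+2k}<r_{\alpha,n+2k-1}$, and the term is at most $1/(r_{\alpha,n+2k-1}+T)$. For fixed $\alpha$, the sum over $n$ of such terms is thus at most $\sum_{r=1}^Q1/(r+T)\le\log Q$. Hence
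$$
\E\,Y_n(v^*)\le\frac{2t\log Q}M+\frac{4k^2}T\le\frac{\theta t}{50Q}+\frac{4k^2}T.
$$

Since $\overline Y_n\le t/Q$, Steps 2 and 3 give
$$
\E\,\overline Y_n\le\E\,Y_n(v^*)+T^{-1/4}+\rho t/Q\le\frac{\theta t}{16Q}.
$$
Each $\alpha$ with $\#\cZ_\alpha(w)\ge T$ contributes at least $1/(2Q)$ to $\overline Y_n$, so the expected number of such $\alpha$ is at most $\theta t/8$. For these we use $\log_q\#\cZ_\alpha(w)\le d$, and for the others $\log_q\#\cZ_\alpha(w)\le\theta d/8$.
\end{proof}

When few values are omitted, two long blocks restrict the word which can stand between them.

\begin{lemma}\label{lem:decrement}
Let $M\ge B_d$ and $h(k)\ge\theta$. If $h(2M+t)\ge\max\{\theta,h(k)-\delta\}$, then
$$
h(2M+t)\le h(M)-\frac{\theta t}{4M}.
$$
\end{lemma}

\begin{proof}
Take $w$ uniform on $\cA_{2M+t}$, and cut it into blocks $w^{(1)},v,w^{(2)}$ of lengths $M,t,M$. By \eqref{eq:sub}, for $i=1,2$,
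\begin{align*}
\Ent(w^{(i)})&\ge\Ent(w)-\log_q\#\cA_{M+t}\\
&\ge(2M+t)(h(k)-\delta)-(M+t)h(k)-k\ge(h(k)-4\delta)M.
\end{align*}
So Lemma~\ref{lem:omitted} applies to both outer blocks.

If $z\in\cZ_\alpha(w)$, then $z\in\cZ_\alpha(w^{(1)})$ and
$$
\alpha^{-M-t}\left(z-w^{(1)}(\alpha)-\alpha^Mv(\alpha)\right)\in\cZ_\alpha(w^{(2)}).
$$
Thus the outer blocks leave at most $\#\cZ_\alpha(w^{(1)})\cdot\#\cZ_\alpha(w^{(2)})$ possibilities for $v(\alpha)$, and this number is the same for the $d$ conjugates of $\alpha$. As $\deg v<t$, the word $v$ is determined by its values at one generator from each conjugacy class. Hence $\Ent(v\mid w^{(1)},w^{(2)})\le\theta t/2$, and
$$
(2M+t)h(2M+t)\le2Mh(M)+\theta t/2.
$$
The claim follows because $h(2M+t)\ge\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}
We may assume that $\theta=h(N)/2>0$. By \eqref{eq:sub}, $h(M)\ge\theta$ for all $M\le\theta N$. Put
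$$
h_*(x)=\min_{M\le x}h(M),\qquad x^+=\exp\exp\exp x,\qquad x_0=\exp(c_q\theta^{-2}),
$$
where $c_q$ is sufficiently large in terms of $q$. We claim that
\begin{equation}\label{eq:tower}
h_*(x^+)\le h_*(x)-\delta/2\qquad\text{if }x\ge x_0\text{ and }x^+\le\theta N.
\end{equation}

Suppose that this fails, and let $d$ run over the integers in $[x^2,\exp x]$. For the first of them put $M_d=\lceil B_d\rceil$. Then let $M_{d+1}$ be the least multiple of $2M_d+t_d$ which is at least $B_{d+1}$. Since $B_{d+1}\ge3B_d$, induction gives
$$
M_d\le2B_d\qquad\text{and}\qquad2M_d+t_d\le5B_d\le x^+.
$$
For $k=\lceil2d/\theta\rceil$, we have by \eqref{eq:sub}
$$
h(k)\le h_*(x)+1/x\le h_*(x^+)+\delta\le h(2M_d+t_d)+\delta.
$$
So Lemma~\ref{lem:decrement} applies for each $d$. Together with \eqref{eq:sub}, it gives
$$
h(M_d)-h(M_{d+1})\ge\frac{\theta t_d}{8B_d}\gg_q\frac{\theta^2}{d\log d}.
$$
Summing over $d$ yields $\theta^2\log x\ll_q1$, contrary to the choice of $x_0$. This proves \eqref{eq:tower}.

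Since $0\le h_*\le1$, the inequality \eqref{eq:tower} can be iterated at most $2/\delta$ times starting from $x_0$. Therefore
$$
\log^*(\theta N)\le\log^*x_0+3(2/\delta+1),
$$
and so $\log^*N\ll_q\theta^{-3}$. This is \eqref{eq:h}. \qed

\section{Open Questions}

Both halves of the prediction $q\le L(q)<3q$ from \cite{GOS} remain unproved.

\begin{question}
Is $L(q)\ge q^\eps$ for some $\eps>0$ and all large $q$?
\end{question}

Our argument needs $j\gg N/\log q$ in order to absorb the constant $C_1^n$, and it then loses a factor of about $N^j$ against a saving of $q$. These two requirements account for the range in \eqref{eq:main}.

\begin{question}
Is $L(q)$ finite for every $q$? Can one at least prove $I_N\le\exp(N^{1-\eps})$ for some $\eps>0$ and all large $N$?
\end{question}

The method of Section~\ref{sec:fixed} needs a family of sequences of positive entropy, so it cannot exclude a single infinite sequence.

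\end{document}
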